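# Auto-equivalences of abelian categories: patching, the Lie bracket, and algebraicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu proved that the 2-group $\mathbb{GL}(\mathcal C)$ of auto-equivalences of an (AB5) abelian category is *good*, meaning that it has two infinitesimal gluing properties of algebraic groups. It therefore has a Lie 2-algebra. We prove that over a field $\mathbb{GL}(\mathcal C)$ glues along every Milnor square, without (AB5). We compute the Lie bracket, answering a question of Zhu. Our main result is that $\mathbb{GL}(\mathcal C)$ is an algebraic stack when $\mathcal C$ is a noncommutative projective scheme satisfying standard homological finiteness conditions. No smoothness or noetherian hypothesis is needed.

## 1. Introduction

Let $k$ be a commutative ring and $\mathcal C$ a cocomplete $k$-linear abelian category. For a commutative $k$-algebra $R$, let $\mathcal C_R$ be the category of objects of $\mathcal C$ with a $k$-linear $R$-action. Let $\mathbb{GL}(\mathcal C)(R)$ be the 2-group of $R$-linear auto-equivalences of $\mathcal C_R$. Put
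$$\mathcal G=\mathbb{GL}(\mathcal C),\qquad \mathfrak{gl}(\mathcal C)=\ker\big(\mathcal G(k[\varepsilon]/\varepsilon^2)\to\mathcal G(k)\big).$$

### Previous results

Zhu's main theorem [Z, Theorem 0.2] says that if $\mathcal C$ satisfies (AB5), then $\mathcal G$ is good, so $\mathfrak{gl}(\mathcal C)$ is a (pseudo) Lie 2-algebra. In [Z, §5.2] he constructs a homomorphism $\Pi$ from $\mathfrak{gl}(\mathcal C)$ to the self-extensions of the identity functor. He asks for an explicit description of the bracket, and suggests a comparison with the Hochschild cohomology of Lowen and Van den Bergh [LV]. For derived Picard groups of algebras, such a comparison is due to Keller [K].

Algebraicity is much stronger than goodness. The best results I know are these.

- For $\mathcal C=\operatorname{Qcoh}X$, auto-equivalences are generated by line bundles and automorphisms [Z, Theorem 4.1], [CG]. For $X$ proper over a field, algebraicity then follows from the classical theorems on Pic and Aut.
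- Derived Picard groups of finite-dimensional algebras over an algebraically closed field are locally algebraic (Yekutieli [Y]).
- Auto-equivalences of a **smooth and proper** dg category over a field form a group scheme locally of finite type (Toën–Vaquié [TV]). A relative version is in [HP, §8].

### New results

**Theorem A.** *Let $\mathcal C$ be any cocomplete $k$-linear abelian category. Let $R=R_1\times_{R_0}R_2$, where $R_2\to R_0$ is a surjection with a $k$-linear section. Then*
$$\mathcal G(R)\longrightarrow\mathcal G(R_1)\times_{\mathcal G(R_0)}\mathcal G(R_2)$$
*is an equivalence. In particular the presheaf $\mathcal G$ is good, without (AB5).*

Over a field the section always exists. No nilpotence or finiteness is assumed, and $R_1\to R_0$ is arbitrary.

Let $\operatorname{Ext}_k(\mathrm{Id},\mathrm{Id})$ be the Picard groupoid of extensions
$$0\to\mathrm{Id}\xrightarrow{\iota}E\xrightarrow{p}\mathrm{Id}\to0$$
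of $k$-linear endofunctors of $\mathcal C$. Given two extensions $E,E'$, the ring $B=k[\varepsilon_1,\varepsilon_2]/(\varepsilon_1^2,\varepsilon_2^2)$ acts on the composites $EE'$ and $E'E$, with $\varepsilon_1$ induced by $\iota p$ and $\varepsilon_2$ by $\iota'p'$. Both composites map to $P=E\times_{\mathrm{Id}}E'$.

**Theorem B.** *The map $\Pi:\mathfrak{gl}(\mathcal C)\to\operatorname{Ext}_k(\mathrm{Id},\mathrm{Id})$ is an equivalence. Zhu's bracket is*
$$[E,E']=k\otimes_B\big(EE'\times_PE'E\big),$$
*with subfunctor $\mathrm{Id}=(\varepsilon_1\varepsilon_2EE')\times0$. If $k$ is a field and $\mathcal C$ is Grothendieck, the Lie algebra $H^0(\mathfrak{gl}(\mathcal C))$ of isomorphism classes is $HH^1(\mathcal C)$ with its Gerstenhaber bracket.*

Now let $k$ be a field and $A=k\oplus A_1\oplus A_2\oplus\cdots$ a graded algebra. For a graded right module $M$, let $\tau M$ be the submodule of elements killed by some $A_{\ge r}$. Assume:

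- **(H1)** $\operatorname{Tor}^A_p(k,k)$ is finite-dimensional for every $p$.
- **(H2)** $\operatorname{Ext}^p_A(k,A)$ is finite-dimensional for every $p$, and so is $\operatorname{Ext}^p_{A^{\rm op}}(k,A)$ for $p\le2$.
- **(H3)** $\tau$ has finite cohomological dimension.

These hold for every noetherian $A$ with a balanced dualizing complex [V, Theorem 6.3], for example for every graded quotient of a noetherian Artin–Schelter Gorenstein algebra. They also hold for all Artin–Schelter regular algebras, noetherian or not (see [SZ, §3] for (H1)).

Let $\operatorname{QGr}A$ be the category of graded right modules modulo torsion. Let $\pi$ be the quotient functor, and put $\mathcal O(i)=\pi A(i)$ and $\mathcal O_R(i)=R\otimes_k\mathcal O(i)$. Fix $c\ge1$ such that $\operatorname{Tor}^A_p(k,k)$ lies in degrees $\le c$ for $p\le3$.

For a finite interval $J\subset\mathbb Z$, let $\mathcal N_J(R)$ be the groupoid of $R$-linear bigraded $A$-bimodules $\bigoplus_{1\le i\le c,\ j\in J}W_{ij}$ that are finite projective over $R$. The left action raises $i$ and the right action raises $j$. The stack $\mathcal N_J$ is a countable disjoint union of quotients of affine schemes of finite type by products of general linear groups.

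**Theorem C.** *Assume (H1)–(H3) and let $\mathcal C=\operatorname{QGr}A$.*

1. *$\mathcal G$ is an algebraic stack, locally of finite type over $k$, with affine diagonal. It is covered by open substacks $\mathcal U_J$ on which*
$$w(F)=\big(\operatorname{Hom}(\mathcal O_R(-j),F\mathcal O_R(i))\big)_{1\le i\le c,\ j\in J}$$
*defines an open immersion $\mathcal U_J\to\mathcal N_J$.*
2. *The fppf sheaf $G$ of isomorphism classes of $\mathcal G$ is a group scheme locally of finite type. It has countably many components, and its Lie algebra is $HH^1(\mathcal C)$. In characteristic zero it is smooth of dimension $\dim HH^1(\mathcal C)$.*

Theorem C covers singular and non-noetherian noncommutative schemes. The smoothness required in [TV] and the strong noetherian property required for the Hilbert schemes of [AZ] are both unnecessary. Example 6.1 shows that (H2) cannot be omitted.

Several ideas are borrowed. Theorem A adapts the module patching of Milnor and Ferrand [F]. Describing Hochschild brackets by extensions goes back to Schwede [Sc]. Encoding a sheaf by finitely many graded pieces is classical; see [AK, AZ]. The last step of Theorem C is in the spirit of Weil's group chunk theorem. It replaces a direct proof that $\mathcal G$ is locally of finite presentation.

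## 2. Patching

For an $R$-module $N$ and $X\in\mathcal C_R$, define $N\otimes_RX$ using a free presentation of $N$. This is cocontinuous in each variable. Let $\mathcal E(R)$ be the category of cocontinuous $R$-linear endofunctors of $\mathcal C_R$. These functors commute with $N\otimes_R-$. Base change along $R\to R'$ is given by $F_{R'}(Y)=F(Y)$, with $R'$ acting by functoriality.

**Lemma 2.1.** *The assignment $F\mapsto T_F=F(R\otimes_k-)$ is an equivalence from $\mathcal E(R)$ to the category of cocontinuous $k$-linear functors $\mathcal C\to\mathcal C_R$. It takes base change to $R'\otimes_R-$.*

*Proof.* Given $T$ and $Y\in\mathcal C_R$, the object $T(Y)$ has two commuting $R$-actions. Put $F_T(Y)=R\otimes_{R\otimes_kR}T(Y)$. Then $F_T(R\otimes_kX)=T(X)$, and
$$F_{T_F}(Y)=F\big(R\otimes_{R\otimes_kR}(R\otimes_kY)\big)=F(Y).$$
The last assertion holds because $F$ commutes with $R'\otimes_R-$. ∎

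We use the following form of the five lemma. A map from a right exact sequence $Y_1\to Y_2\to Y_3\to0$ to a short exact sequence is invertible on the middle term if it is invertible on the outer terms. Applied to the comparison map for a colimit, this shows that *an extension of cocontinuous functors is cocontinuous*.

Take a square as in Theorem A. Put $\mathfrak a=\ker(R_2\to R_0)=\ker(R\to R_1)$.

**Lemma 2.2.** *Let $X_i\in\mathcal C_{R_i}$, with isomorphisms $R_0\otimes_{R_1}X_1\cong X_0\cong R_0\otimes_{R_2}X_2$. Put $X=X_1\times_{X_0}X_2$. Then $R_i\otimes_RX\to X_i$ is an isomorphism for $i=1,2$.*

*Proof.* There is an exact sequence $0\to\mathfrak aX_2\to X\to X_1\to0$. So the image of $v:R_2\otimes_RX\to X_2$ contains $\mathfrak aX_2$ and surjects onto $X_0$. Thus $v$ is epic.

It follows that $\mathfrak a\otimes_RX=\mathfrak a\otimes_{R_2}(R_2\otimes_RX)$ surjects onto $\mathfrak aX_2$. Hence $\mathfrak aX=\ker(X\to X_1)$, which gives $R_1\otimes_RX\cong X_1$. In particular $v$ is an isomorphism modulo $\mathfrak a$.

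Finally, $\mathfrak aX\to\mathfrak a(R_2\otimes_RX)$ is epic, and its composite with $v$ is an isomorphism onto $\mathfrak aX_2$. So $v$ is an isomorphism. ∎

*Proof of Theorem A.* The sequence $0\to R\to R_1\oplus R_2\to R_0\to0$ and the inclusion $\mathfrak a\subset R$ are split over $k$. Any $F\in\mathcal G(R)$ is exact, so
$$T_F=T_{F_{R_1}}\times_{T_{F_{R_0}}}T_{F_{R_2}}.$$
Full faithfulness follows from Lemma 2.1 and adjunction.

Let $F_i\in\mathcal G(R_i)$ be a compatible triple. The functor $T=T_{F_1}\times_{T_{F_0}}T_{F_2}$ is an extension of $T_{F_1}$ by $F_2(\mathfrak a\otimes_k-)$, so it is cocontinuous. By Lemmas 2.1 and 2.2 it defines $F\in\mathcal E(R)$ inducing the given triple. The inverse triple likewise defines $F'\in\mathcal E(R)$.

Let $H$ be $FF'$ or $F'F$. Its triple is isomorphic to the identity triple. This gives a natural map $u:T_H(X)\to R\otimes_kX$ for which $R_1\otimes_Ru$ and $R_2\otimes_Ru$ are invertible. Then $\mathfrak a\otimes_Ru$ is invertible too, since $\mathfrak a$ is an $R_2$-module. The sequence
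$$0\to\mathfrak a\otimes_kX\to R\otimes_kX\to R_1\otimes_kX\to0$$
is exact, so $u$ is invertible by the five lemma. Hence $F$ is an equivalence.

By the formal criterion in [Z, §5.2], a presheaf of 2-groups is good if, for all $k$-algebras $S$ and finite free $S$-modules $M,N$, it preserves the fibre products
$$S\oplus M\oplus N=(S\oplus M)\times_S(S\oplus N),\qquad S[\varepsilon]/\varepsilon^2=S\times_{B_S/(\varepsilon_1\varepsilon_2)}B_S.$$
Here the first square consists of trivial square-zero extensions, and $B_S=B\otimes_kS$. Both squares are covered by what we proved. ∎

The splitting hypothesis cannot be omitted. Take $k=R=\mathbb Q[x,y]/(xy)=\mathbb Q[x]\times_{\mathbb Q}\mathbb Q[y]$ and $\mathcal C=\operatorname{Mod}R/(x-y)$. Multiplication by $1+x$ is a nontrivial automorphism of the identity functor that becomes trivial on both branches.

## 3. Proof of Theorem B

**The equivalence.** Put $D=k[\varepsilon]/\varepsilon^2$. An object of $\mathfrak{gl}(\mathcal C)$ is an $F\in\mathcal G(D)$ with a trivialization on $\mathcal C\subset\mathcal C_D$. Applying $F$ to $0\to X\to D\otimes X\to X\to0$ gives $\Pi(F)=T_F$, on which $\varepsilon=\iota p$. By Lemma 2.1, $\Pi$ is fully faithful.

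Conversely, any extension $E$ is exact and cocontinuous. By Lemma 2.1 it defines $F_E\in\mathcal E(D)$, namely
$$F_E(Y)=\operatorname{coker}\big(\iota p-E(\varepsilon_Y):EY\to EY\big).\tag{3.1}$$
Put $t=\varepsilon_1\varepsilon_2$. By exactness, $EE'\to P$ is epic with kernel $tEE'\cong\mathrm{Id}$. Since $t\in(\varepsilon_1-\varepsilon_2)$, we get
$$T_{F_EF_{E'}}=EE'/(\varepsilon_1-\varepsilon_2)=P/(\varepsilon_1-\varepsilon_2).$$
This is the Baer sum of $E$ and $E'$. So $F_{-E}$ is inverse to $F_E$, and $\Pi$ is an equivalence of Picard groupoids.

A remark in [Z, §5.2] suggests that such an inverse cannot be defined on morphisms $u_1+\varepsilon u_2:D\otimes X\to D\otimes Y$. Formula (3.1) sends this morphism to $E(u_1)+\iota u_2p$.

**The bracket.** Let $H=[E,E']$. Let $F_1,F_2,F_3\in\mathcal G(B)$ be the base changes of $F_E,F_{E'},F_H$ along $\varepsilon\mapsto\varepsilon_1,\varepsilon_2,t$, respectively. Zhu's commutator description of the bracket [Z, §5.1] gives an isomorphism $F_1F_2\cong F_3F_2F_1$ that is the canonical one modulo $\varepsilon_1$ and modulo $\varepsilon_2$.

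Evaluate on $B\otimes X$, and put $Y=E'EX$. We obtain a $B$-linear isomorphism over $PX$,
$$EE'X\cong\operatorname{coker}\big(\iota p-H(t):HY\to HY\big).$$
The quotient map and $p:HY\to Y$ therefore define a $B$-linear map
$$\theta:HY\to Z:=EE'X\times_{PX}Y.$$

Let $\mathfrak n=(\varepsilon_1,\varepsilon_2)$. The map $\mathfrak n\otimes_BY\to Y$ is monic, because $Y$ is the image of $B\otimes X$ under an equivalence. By the snake lemma, $0\to X\to Z\to Y\to0$ induces an exact sequence $0\to X\to Z/\mathfrak nZ\to X\to0$.

Modulo $\mathfrak n$, the map $\theta$ becomes $HX\to Z/\mathfrak nZ$. It is the identity on the quotient $X$. It is also the identity on the subobject $X$, since $\iota p=t$ in the cokernel above. So it is an isomorphism of extensions, natural in $X$.

**Hochschild cohomology.** Let $k$ be a field, $\mathcal C$ Grothendieck, and $\mathfrak i$ its category of injectives. Then $HH^*(\mathcal C)=HH^*(\mathfrak i)$, compatibly with brackets [LV, Theorem 6.6].

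Choose splittings $EI=I\oplus\varepsilon I$ for $I\in\mathfrak i$. Then $E(f)=f+\varepsilon\delta(f)$ for a derivation $\delta$ of $\mathfrak i$. Changing the splittings changes $\delta$ by an inner derivation. Since $E$ is exact, it is determined by its restriction to $\mathfrak i$. Conversely, every $\delta$ defines an extension by $EX=H^0(E(I^\bullet))$, where $I^\bullet$ is an injective resolution of $X$. Thus $H^0(\mathfrak{gl}(\mathcal C))=HH^1(\mathfrak i)$.

Under the identifications $EE'I=B\otimes I=E'EI$ we have
$$EE'(f)-E'E(f)=t(\delta\delta'-\delta'\delta)(f).$$
So $[E,E']$ corresponds to $[\delta,\delta']$. ∎

## 4. Families in $\operatorname{QGr}A$

From now on $k$ is a field, $A$ satisfies (H1)–(H3), and $\mathcal C=\operatorname{QGr}A$. Put $A_R=A\otimes_kR$ and
$$H^q(X)=\bigoplus_n\operatorname{Ext}^q_{\mathcal C}(\mathcal O(-n),X).$$
We use the following facts from [BV, §4.1], which require only (H1). We have $\pi H^0=\mathrm{Id}$. The functors $H^q$ commute with filtered colimits. Also $R^q\tau=\varinjlim_r\operatorname{Ext}^q_A(A/A_{\ge r},-)$, and
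$$0\to\tau M\to M\to H^0(\pi M)\to R^1\tau M\to0,\qquad H^q(\pi M)=R^{q+1}\tau M\quad(q>0).$$

By (H3) there is $d$ with $H^q=0$ for $q>d$. Filtering $A/A_{\ge r}$ by degree and using (H2), we see that $(R^q\tau A)_n$ is finite-dimensional, and zero for $n\gg0$. Thus every $H^q(\mathcal O)_n$ is finite-dimensional. For $n\gg0$ it equals $A_n$ if $q=0$ and vanishes if $q>0$.

For $X\in\mathcal C_R$, adjunction gives $\operatorname{Ext}^q_{\mathcal C_R}(\mathcal O_R(-n),X)=H^q(X)_n$.

Call $X\in\mathcal C_R$ *pseudo-coherent* if it has a resolution $L_\bullet\to X$ by finite sums of objects $\mathcal O_R(j)$. Call it a *family* if it is also flat, meaning that $-\otimes_RX$ is exact. A graded $A_R$-module is $FP_\infty$ if it has a resolution by finitely generated free graded modules.

**Lemma 4.1.** *Pseudo-coherence has the two-out-of-three property in short exact sequences. Families are preserved by base change and by $R$-linear auto-equivalences. If $X$ is a family, so are the syzygies of $L_\bullet$, and $N\otimes_RL_\bullet$ resolves $N\otimes_RX$ for every $R$-module $N$.*

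*Proof.* We claim that $X$ is pseudo-coherent if and only if all $\operatorname{Ext}^q_{\mathcal C_R}(X,-)$ commute with filtered colimits. The latter property holds for $\mathcal O_R(j)$ and satisfies two-out-of-three. It passes from $L_\bullet$ to $X$ by the hyper-Ext spectral sequence. Conversely, an object with this property is finitely generated, hence a quotient of a finite sum of the generators $\mathcal O_R(j)$. The kernel again has the property, so we can iterate.

The claim gives two-out-of-three and invariance of pseudo-coherence under equivalences. Equivalences preserve flatness because they are exact and commute with $N\otimes_R-$. Finally, the long exact sequence for $\operatorname{Tor}^R(N,-)$ shows that the syzygies of a family are flat and that $N\otimes_RL_\bullet$ is a resolution. Taking $N=R'$ gives base change. ∎

We repeatedly use the following standard consequence of Nakayama's lemma.

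**(N)** If a complex $C'\to C\to C''$ of finite projective modules has exact fibre at a prime, then near that prime it is exact, and the kernels and images of both maps are direct summands.

Call a family $X$ *$m$-acyclic* if $H^q(N\otimes_RX)_n=0$ for all $q>0$, $n\ge m$ and $R$-modules $N$.

**Lemma 4.2.** *Let $X$ be a family.*

1. *$X$ is $m$-acyclic for $m\gg0$.*
2. *For each $n$ there is a perfect complex $C_n$ with $H^q(N\otimes_RX)_n=H^q(N\otimes_R^LC_n)$ for all $N$ and $q$.*
3. *If $X$ is $m$-acyclic, then $M=H^0(X)_{\ge m}$ has finite projective components, commutes with base change, and is $FP_\infty$.*

*Proof.* (1) Shift dimensions along $N\otimes_RL_\bullet$. Since $H^q=0$ for $q>d$, it suffices that $L_0,\dots,L_d$ be $m$-acyclic. This holds for $m\gg0$, because $H^q(N\otimes_R\mathcal O_R)=N\otimes_kH^q(\mathcal O)$.

(2) Truncate an injective resolution in $\mathcal C_R$ to get a finite resolution $X\to I^\bullet$ by $H^0$-acyclic objects. Put $C_n=H^0(I^\bullet)_n$. For a free resolution $N_\bullet\to N$, the total complex $N_\bullet\otimes_RI^\bullet$ has acyclic terms and is quasi-isomorphic to $N\otimes_RX$. Since $H^0$ has finite cohomological dimension and commutes with sums, the formula follows. In particular $C_n$ has finite Tor-amplitude.

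The complex $RH^0(L_p\to\cdots\to L_0)_n$ is perfect. Its map to $C_n$ has cone with cohomology in degrees $<d-p$. As $p$ is arbitrary, $C_n$ is a pseudo-coherent complex. Having finite Tor-amplitude, it is perfect [St, Tag 0658].

(3) For $n\ge m$, the complex $C_n$ has Tor-amplitude $[0,0]$. This gives projectivity and base change.

By (H1), a graded $A_R$-module with finitely many nonzero components, all finite projective, is $FP_\infty$. So the truncations $A_R(j)_{\ge r}$ and the quotients $M/M_{\ge r}$ are $FP_\infty$. Fix $p$ and apply (1) to the syzygies. For $r\gg0$ the sequence
$$H^0(L_p)_{\ge r}\to\cdots\to H^0(L_0)_{\ge r}\to M_{\ge r}\to0$$
is exact, and each $H^0(L_i)_{\ge r}$ is a finite sum of such truncations. Hence $M_{\ge r}$, and then $M$, has a free resolution finitely generated through step $p$. This holds for all $p$, so $M$ is $FP_\infty$. ∎

Let $J=[m,m']$. Call a family $X$ *$J$-regular* if it is $m$-acyclic and $M=H^0(X)_{\ge m}$ satisfies
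$$\operatorname{Tor}^A_p(N\otimes_RM,k)_n=0\qquad\text{for all }p\le2,\ n>m',\text{ and all }N.\tag{4.1}$$

**Lemma 4.3.** *Any finitely many families are $J$-regular for a common $J$. For a family $X$ and an interval $J$, there is an open $U\subset\operatorname{Spec}R$ such that $X_{R'}$ is $J$-regular exactly when $\operatorname{Spec}R'$ maps into $U$.*

*Proof.* By Lemma 4.2(1) and (2), $m$-acyclicity amounts to finitely many universal exactness conditions on complexes of finite projective modules. By (N), these define an open subscheme.

On an affine open of that subscheme, resolve $M$ by finitely generated free $A_R$-modules. The resolution is split over $R$ in each degree, so it computes (4.1) for all $N$. Its first three terms are generated in bounded degrees. So (4.1) is automatic for $n\gg0$, and the finitely many remaining conditions are open by (N).

For the first assertion, choose $m$ large and then $m'$ large. ∎

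Over a local ring $R$ with residue field $\kappa$, a bar denotes base change to $\kappa$.

**Lemma 4.4.** *Let $R$ be local.*

1. *If a graded $A_R$-module $M$ has finite free components and $\bar M$ is $FP_\infty$, then $\pi M$ is a family.*
2. *Let $X'\xrightarrow fX\xrightarrow gX''$ be a complex of families with exact reduction. Suppose $\ker\bar f$ or $\operatorname{coker}\bar g$ is a family. Then the complex is exact, and $\ker f$ and $\operatorname{coker}g$ are families with reductions $\ker\bar f$ and $\operatorname{coker}\bar g$.*

*Proof.* (1) Lift finitely many homogeneous generators of $\bar M$. By Nakayama's lemma in each degree, they give a surjection from a finitely generated free module onto $M$. The kernel satisfies the same hypotheses as $M$. Iterating shows that $M$ is $FP_\infty$. Now apply $\pi$, which is exact and commutes with $N\otimes_R-$.

(2) By two-out-of-three, all kernels, images and cokernels of $\bar f$ and $\bar g$ are families. Choose $m$ so that these objects and $X',X,X''$ are $m$-acyclic, and apply $H^0(-)_{\ge m}$. In each degree we get a complex of finite free modules with exact reduction. By (N) it is exact, and its outer kernel and cokernel are finite free and commute with reduction. The reductions of these graded modules are $H^0(\ker\bar f)_{\ge m}$ and $H^0(\operatorname{coker}\bar g)_{\ge m}$, which are $FP_\infty$. Apply (1) and $\pi$. ∎

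## 5. Recovering an equivalence from a finite bimodule

### Extending graded modules

A graded left $A$-module $T$ in a $k$-linear abelian category consists of objects $T_i$ and unital associative maps $A_e\otimes T_i\to T_{i+e}$. Put $\Lambda_{p,e}=\operatorname{Tor}^A_p(k,k)_e$. Tensor the minimal resolution of the right module $k$ with $T$, and map the minimal resolution of the left module $k$ into $T$. In degree $n$ this gives complexes
$$\cdots\to K_{n,2}\to K_{n,1}\to T_n\to0,\qquad K_{n,p}=\bigoplus_e\Lambda_{p,e}\otimes T_{n-e},$$
$$0\to T_n\to K^{n,1}\to K^{n,2}\to\cdots,\qquad K^{n,p}=\bigoplus_e\Lambda_{p,e}^*\otimes T_{n+e}.$$
We place $T_n$ in position $0$. For $1\le p\le3$, only $1\le e\le c$ occurs.

The cokernel of $K_{n,2}\to K_{n,1}$ is $(A_{\ge1}\otimes_AT)_n$. The kernel of $K^{n,1}\to K^{n,2}$ is $\operatorname{Hom}_A(A_{\ge1},T)_n$. Their universal properties give the following.

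**(E)** To extend a module given in degrees $<n$ by a component $Y$ in degree $n$ is to give a map $\operatorname{coker}(K_{n,2}\to K_{n,1})\to Y$. To extend a module given in degrees $>n$ is to give a map $Y\to\ker(K^{n,1}\to K^{n,2})$.

The same applies to right modules $M$. For these, the homology of $K_{n,\bullet}$ is $\operatorname{Tor}^A_\bullet(M,k)_n$.

For $F\in\mathcal E(R)$, let $T(F)$ be the graded left module $(F\mathcal O_R(i))_{i\in\mathbb Z}$ in $\mathcal C_R$.

**Lemma 5.1.** *The functor $F\mapsto T(F)$ is fully faithful. Its essential image contains every $T$ for which all $K_{n,\bullet}$ are exact in positions $0,1$. If $F$ is an equivalence, then for $T(F)$ all $K_{n,\bullet}$ and $K^{n,\bullet}$ are exact in positions $0,1,2$.*

*Proof.* By the Eilenberg–Watts theorem, graded left modules $T$ in $\mathcal C_R$ correspond to cocontinuous $k$-linear functors $-\otimes_AT$ from graded right $A$-modules to $\mathcal C_R$. Precomposition with the localization $\pi$ is fully faithful. Together with Lemma 2.1, this proves the first claim.

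The exactness hypothesis says that $\operatorname{Tor}^A_p(k(n),T)=0$ for $p=0,1$ and all $n$. By extensions and filtered colimits, the same holds for every torsion module. So $-\otimes_AT$ inverts maps with torsion kernel and cokernel, and descends to a cocontinuous functor on $\mathcal C$.

For $F=\mathrm{Id}$, the homology of $K_{n,\bullet}$ is $R\otimes\pi k(n)=0$. The cohomology of $K^{n,\bullet}$ is $R\otimes\pi\operatorname{Ext}^p_{A^{\rm op}}(k,A)(n)$, which vanishes for $p\le2$ by (H2). Equivalences preserve exactness. ∎

### Admissible functors

Call $F\in\mathcal E(R)$ *$J$-regular* if $F\mathcal O_R(i)$ is a $J$-regular family for $1\le i\le c$. Then $w(F)\in\mathcal N_J(R)$ is defined and commutes with base change. By Lemmas 4.1 and 4.3, the $J$-regular equivalences form an open substack $\mathcal U_J\subset\mathcal G$. Any finitely many $R$-points of $\mathcal G$ lie in a common $\mathcal U_J$.

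For $R$ local, call $F\in\mathcal E(R)$ *admissible* if $\bar F$ is an equivalence and every $F\mathcal O_R(i)$ is a family. Equivalences are admissible. Admissibility is preserved by base change along local homomorphisms. An admissible $F$ is $J$-regular as soon as $\bar F$ is, by Lemma 4.3.

**Proposition 5.2.**

1. *The functor $w$ is fully faithful on $J$-regular equivalences over any ring, and on $J$-regular admissible functors over a local ring.*
2. *A composite of admissible functors is admissible.*
3. *Let $R$ be local and $W\in\mathcal N_J(R)$. If $\bar W\cong w(F_0)$ with $F_0\in\mathcal U_J(\kappa)$, then $W\cong w(F)$ for an admissible $F$ with $\bar F\cong F_0$.*

*Proof.* We start with an observation.

$(*)$ Suppose $R$ is local and $T$ is a graded module of families with $\bar T\cong T(F_0)$ for an equivalence $F_0$. Then all $K_{n,\bullet}$ and $K^{n,\bullet}$ for $T$ are exact in positions $0,1$.

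Indeed, by Lemma 5.1 each of the four relevant three-term complexes has exact reduction, with zero outer kernel or zero outer cokernel. So Lemma 4.4(2) applies.

(1) Let $T=T(F)$ and $T'=T(F')$. By (4.1) for $p=0,1$ and (E), a morphism $w(F)\to w(F')$ extends uniquely to maps $H^0(T_i)_{\ge m}\to H^0(T'_i)_{\ge m}$ for $1\le i\le c$. By uniqueness these respect the left action. Such maps correspond bijectively to maps $T_i\to T_i'$, since $H^0$ is right adjoint to $\pi$.

Now use (E), together with Lemma 5.1 or $(*)$. The maps extend uniquely to $i>c$, by cokernels, and then to $i<1$, by kernels. Lemma 5.1 finishes the proof.

(2) Let $F,F'$ be admissible, and let $L_\bullet$ resolve the family $F'\mathcal O_R(i)$. Then $FL_2\to FL_1\to FL_0$ is a complex of families. By Lemma 4.1 its reduction is exact, and has as cokernel the family $\bar F\bar F'\mathcal O_\kappa(i)$. By Lemma 4.4(2), its cokernel $FF'\mathcal O_R(i)$ is a family.

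(3) Extend each row $W_{i\bullet}$ to a right module $M^i$, zero in degrees below $m$, by setting
$$M^i_n=\operatorname{coker}(K_{n,2}\to K_{n,1})\qquad(n>m').$$
By (4.1) for $p=0,1$, its reduction is $H^0(F_0\mathcal O_\kappa(i))_{\ge m}$. By (4.1) for $p=2$, the complex $K_{n,3}\to K_{n,2}\to K_{n,1}$ has exact reduction. So (N) shows inductively that each $M^i_n$ is finite free.

By Lemma 4.4(1), $T_i=\pi M^i$ is a family. It is $J$-regular because its reduction is. The map $M^i\to H^0(T_i)_{\ge m}$ is an isomorphism, since it is one after reduction and all components are finite free. The construction is functorial, so $T_1,\dots,T_c$ inherit the left $A$-action.

Next define successively
$$T_n=\operatorname{coker}(K_{n,2}\to K_{n,1})\quad(n>c),\qquad T_n=\ker(K^{n,1}\to K^{n,2})\quad(n<1).$$
At each step, apply Lemma 4.4(2) to $K_{n,3}\to K_{n,2}\to K_{n,1}$ or to $K^{n,1}\to K^{n,2}\to K^{n,3}$. Its hypotheses hold by Lemmas 4.1 and 5.1 for $F_0$. Thus every $T_n$ is a family, and $\bar T\cong T(F_0)$. By $(*)$ and Lemma 5.1, $T\cong T(F)$ for some $F$, and $\bar F\cong F_0$. ∎

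### Invertibility

We need two standard tools.

*Descent.* The categories $\mathcal C_R$ satisfy descent along arbitrary faithfully flat ring maps [G], [Z, §2]. Hence being an equivalence can be checked after faithfully flat base change. By Lemma 2.1, $\mathcal G$ is then an fpqc stack, and so are its open substacks.

*The fibre criterion* [EGA, 11.3.10, 17.8.2]. Let $X\to Y$ be a morphism of schemes locally of finite presentation over a base, with $X$ flat over the base. It is smooth at a point if its fibre is smooth there. This extends to target $\mathcal N_J$ by pulling back along a smooth chart.

Fix $J_0$ with $\mathrm{Id}\in\mathcal U_{J_0}(k)$. Fix a smooth map $V\to\mathcal N_{J_0}$, with $V$ affine of finite type, and a point $u\in V(k)$ over $w(\mathrm{Id})$. For example, take the scheme of bimodule structures on the underlying bigraded space of $w(\mathrm{Id})$.

**Proposition 5.3.** *Every admissible functor is an equivalence.*

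*Proof.* Let $F$ be admissible over the local ring $R$. By descent we may replace $R$ by the localization of $R\otimes_k\kappa$ at the kernel of its map to $\kappa$. So we may assume that $R$ is a $\kappa$-algebra with residue field $\kappa$. Composing with $(\bar F^{-1})_R$, we may also assume $\bar F\cong\mathrm{Id}$.

Let $S$ be the local ring of $V_R$ at the point $s$ given by $u$ and the closed point of $R$. By Proposition 5.2(3), the tautological bimodule over $S$ is $w(F')$ for an admissible $F'$ with $\bar F'\cong\mathrm{Id}$. The composite $F_SF'$ is admissible and $J_0$-regular. Its bimodule $w(F_SF')$ spreads out to an $R$-morphism
$$\nu:\Omega\to(\mathcal N_{J_0})_R$$
on a neighbourhood $\Omega\subset V_R$ of $s$.

Since $\bar F\cong\mathrm{Id}$, the closed fibre of $\nu$ agrees near $s$ with the smooth map $V_\kappa\to(\mathcal N_{J_0})_\kappa$. By the fibre criterion, $\nu$ is smooth at $s$.

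Pull $\nu$ back along the section $w(\mathrm{Id})$. The resulting $R$-scheme has a $\kappa$-point over $s$, at which it is smooth. Its local ring $R'$ there is faithfully flat over $R$, and $w(F_{R'}F'_{R'})\cong w(\mathrm{Id})$. By Proposition 5.2(1), $F_{R'}F'_{R'}\cong\mathrm{Id}$.

The same argument gives $F'_{R'}$ a right inverse after a further faithfully flat local extension $R''$. Then $F'_{R''}$ has both a left and a right inverse. So it is an equivalence, and hence so is $F_{R''}$. By descent, $F$ is an equivalence. ∎

## 6. Proof of Theorem C

By Proposition 5.2(1), we may regard $\mathcal U_J$ as a full substack of $\mathcal N_J$. It has two properties.

**(L)** A point of $\mathcal N_J$ with values in a local ring lies in $\mathcal U_J$ if its closed point does. This follows from Propositions 5.2(3) and 5.3.

**(D)** An open substack of $\mathcal N_J$ lies in $\mathcal U_J$ if it has a faithfully flat quasi-compact cover factoring through $\mathcal U_J$. This is descent.

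These properties alone do not imply openness. We use the group law.

**Step 1: $\mathcal U_{J_0}$ contains an open neighbourhood of $w(\mathrm{Id})$.**

Write $\mathcal U=\mathcal U_{J_0}$ and $\mathcal N=\mathcal N_{J_0}$. Shrink $V$ so that all its irreducible components contain $u$. Then $V_u=\operatorname{Spec}\mathcal O_{V,u}$ contains every generic point of $V$. By (L), the map $V_u\to\mathcal N$ comes from some $F\in\mathcal U(V_u)$ whose fibre at $u$ is the identity.

Consider the equivalence $p_1^*F\circ p_2^*F$ over $V_u\times_kV_u$. It lies in $\mathcal U$ on an open neighbourhood of $(u,u)$. Since $\mathcal N$ is locally of finite presentation, its bimodule spreads out. We get an open neighbourhood $\Omega\subset V\times V$ of $(u,u)$ and a map $\mu:\Omega\to\mathcal N$ whose restriction to
$$Q=\Omega\times_{V\times V}(V_u\times V_u)$$
is $w(p_1^*F\circ p_2^*F)$.

On both $\{u\}\times V$ and $V\times\{u\}$, the map $\mu$ agrees near $u$ with the smooth map $V\to\mathcal N$. By the fibre criterion over $V$, both maps
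$$(p_1,\mu),\ (p_2,\mu):\Omega\to V\times\mathcal N$$
are smooth at $(u,u)$. Shrink $\Omega$, and with it $Q$, so that they are smooth everywhere. Then $\mu$ is flat and of finite presentation. Its image $\mathcal G^\circ$ is therefore an open substack of finite type.

We claim that $Q\to\mathcal G^\circ$ is surjective. Let $x$ be a field-valued point of $\mathcal G^\circ$. The fibre $\Omega_x$ is a nonempty noetherian scheme, flat over $V$ through each projection. A generic point of $\Omega_x$ therefore maps to a generic point of $V$ under each projection. So it lies over $Q$, proving the claim.

Thus $Q\to\mathcal G^\circ$ is faithfully flat and quasi-compact, and it factors through $\mathcal U$. By (D), $\mathcal G^\circ\subset\mathcal U$. So $\mathcal G^\circ$ is an open substack of $\mathcal G$ that contains the identity and is algebraic of finite type.

**Step 2: every $\mathcal U_J$ is open in $\mathcal N_J$.**

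Let $g\in\mathcal U_J(\kappa)$, where $\kappa$ is a field extension of $k$. Then
$$\mathcal Y=g\,\mathcal G^\circ_\kappa\cap(\mathcal U_J)_\kappa$$
is an algebraic stack of finite type over $\kappa$. It contains $g$ and is open in $(\mathcal U_J)_\kappa$.

By (L), the map $\mathcal Y\to(\mathcal N_J)_\kappa$ has the lifting property for surjections of artinian local rings. So it is smooth. Since a field extension is universally open, $\mathcal Y\to\mathcal N_J$ is flat and quasi-compact with open image. By (D), this image lies in $\mathcal U_J$.

Let $\mathcal N'$ be the union of these images over all $g$. It is open in $\mathcal N_J$, lies in $\mathcal U_J$, and contains every field-valued point of $\mathcal U_J$. Hence $\mathcal U_J=\mathcal N'$.

The $\mathcal U_J$ cover $\mathcal G$, so $\mathcal G$ is algebraic and locally of finite type. Any two $R$-points lie in a common $\mathcal U_J$, so the diagonal is affine. This proves (1).

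**Step 3: the group scheme.**

The automorphism group $Z$ of $\mathrm{Id}$ is the unit group of the finite-dimensional algebra $\operatorname{End}(w(\mathrm{Id}))$. So it is smooth and affine. By translation, the inertia stack of $\mathcal G$ is $\mathcal G\times Z$.

An algebraic stack with flat, finitely presented inertia is a gerbe over its sheaf of isomorphism classes, and this sheaf is an algebraic space [St, Tags 06QJ, 06QD]. So $G$ is a group algebraic space. It is quasi-separated and locally of finite type because $\mathcal G$ is. Such a group over a field is a scheme [Ar, Lemma 4.2]. It has countably many components, since $\mathcal G$ is a countable union of open substacks of finite type.

The homomorphism $\mathcal G\to G$ is smooth with kernel $BZ$, and $Z$ is smooth. So it induces a bijection $H^0(\mathfrak{gl}(\mathcal C))\to\operatorname{Lie}G$. This respects brackets, which on both sides come from commutators. Theorem B now gives $\operatorname{Lie}G=HH^1(\mathcal C)$. In characteristic zero, $G$ is smooth by Cartier's theorem. ∎

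**Example 6.1.** The free algebra $A=k\langle x,y\rangle$ satisfies (H1) and (H3), but not (H2). By [Sm], $\operatorname{QGr}A\simeq\operatorname{Mod}S$, where $S=\varinjlim M_2(k)^{\otimes n}$.

Let $e_n$ be the matrix unit $e_{11}$ in the $n$-th tensor factor. Every sequence $(\lambda_n)$ in $k$ defines a derivation $\sum\lambda_n[e_n,-]$ of $S$. An inner derivation kills all but finitely many tensor factors. So this derivation is inner only if almost all $\lambda_n$ vanish.

Thus $HH^1(\operatorname{Mod}S)=HH^1(S)$ is infinite-dimensional. By Theorem B, $\mathbb{GL}(\operatorname{QGr}A)$ has an infinite-dimensional tangent space. It is good, but it is not an algebraic stack locally of finite type.
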